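\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ga}{\Gamma}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\IS}{\mathcal I\cap\mathcal S}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Prescribed equilibrium densities]{Attractive Exclusion Processes with a
Prescribed Set of Equilibrium Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Particle systems, attractiveness, invariant measures, phase
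separation, divisible sandpile.}
\subjclass[2020]{Primary 60K35; Secondary 82C22.}

\begin{abstract}
Under an irreducibility assumption, the extremal invariant and translation
invariant measures of an attractive exclusion process are indexed by their
densities, which form a closed set $\cR\subset[0,1]$ containing $0$ and $1$.
We prove the converse for the general exclusion processes of Gobron and Saada
on $\Z$. Every such set occurs, for a process in which all jumps to empty sites
have positive rate, and the rates that realize it are dense among attractive
rates. In particular, attractiveness does not imply $\cR=[0,1]$. We also
determine $\cR$ for generic attractive rates, in the sense of Baire: it is
$\{0,1\}$. The examples have jumps of unbounded range and are built from the
divisible sandpile.
\end{abstract}
\maketitle

\section{Introduction}

In an exclusion process, particles jump on a lattice and never share a site.
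Since their number is conserved, one expects exactly one equilibrium state for
each density $\rho\in[0,1]$. The relevant object is the set $(\IS)_e$ of
extremal points among invariant and translation invariant probability measures.
For the simple exclusion process of Spitzer \cite{Sp}, Liggett \cite{L1} showed
that it consists of the Bernoulli product measures. His proof rests on
\emph{attractiveness}, the preservation of the coordinatewise order by the
dynamics.

Without explicit invariant measures, this method gives uniqueness at each
density but not existence. For finite range attractive systems with at most $K$
particles per site, Bahadoran, Guiol, Ravishankar and Saada
\cite[Proposition 3.1]{BGRS} proved that $(\IS)_e$ is an ordered family whose
densities form a closed set $\cR$ containing $0$ and $K$. They left open whether
$\cR=[0,K]$, and had to interpolate their hydrodynamic flux across possible gaps
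of $\cR$. Gobron and Saada \cite{GS} considered exclusion processes whose jumps
may have any length and whose rates may depend on the whole configuration. They
characterized attractiveness by two families of inequalities, and obtained the
same description of $(\IS)_e$, again with an undetermined closed set $\cR$.

Ordering criteria have since been developed for non conservative systems
\cite{GLS}, and the criterion of \cite{GS} has been applied to a further model
with Bernoulli invariant measures \cite{SSS}. Results on related models point to
the absence of gaps. Homogeneous systems with product invariant measures that
condense on finite lattices, with a finite critical density, are never monotone
\cite{RCG}. In planar last passage percolation, where the analogue of a gap is
tied to a corner of the shape function, corners were recently ruled out
\cite{JRS} by an adaptation of \cite{OAI}. We know of no earlier example of a
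translation invariant attractive exclusion process with $\cR\ne[0,1]$.

In this paper we turn the description of $\cR$ in \cite{GS} into a necessary and
sufficient condition. Every closed subset of $[0,1]$ containing $0$ and $1$ is
the set $\cR$ of an attractive exclusion process on $\Z$, and this process can
be taken arbitrarily close to any given one. Moreover, a generic attractive
process has $\cR=\{0,1\}$, so that it separates into empty and full regions. Our
examples have unbounded range, and we do not settle the finite range question
of \cite{BGRS}.

The idea is to add long jumps whose total rate out of a region, and into it,
does not react to the density of that region as long as this density lies in a
given interval $(a,b)$. Locally such jumps act as a source of noise with no
restoring force. In one dimension the noise drives the local density out of
$(a,b)$, much as the voter model clusters \cite[Chapter V]{L}. To obtain this
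behavior with bounded and attractive rates, we select departure and arrival
sites through the obstacle problem of the divisible sandpile of Levine and Peres
(see \cite{LP}).

Section \ref{sec:model} gives the setting and the two main results, Theorems
\ref{thm:main} and \ref{thm:generic}. In Section \ref{sec:main} we construct the
rates and deduce the theorems from a series of propositions. Section
\ref{sec:appl} gives some consequences. The propositions are proved in Section
\ref{sec:tech}.

\section{Model and Main Results}\label{sec:model}

Let $\Omega=\{0,1\}^\Z$. A \emph{rate} is a translation invariant family
$\Ga_\eta(x,y)\ge0$, $x\ne y$, continuous in $\eta\in\Omega$, such that
\begin{equation}\label{norm}
\|\Ga\|:=\sum_{z\ne0}\sup_\eta|\Ga_\eta(0,z)|<\infty .
\end{equation}
This is the summability assumption of \cite{GS} in the translation invariant
case. The associated operator is
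\[
\cL f(\eta)=\sum_{x,y}c_\eta(x,y)\,[f(\eta^{x,y})-f(\eta)],\qquad
c_\eta(x,y)=\eta(x)(1-\eta(y))\Ga_\eta(x,y),
\]
where $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged. We agree
that $\Ga_\eta(x,y)$ does not depend on $\eta(x)$ and $\eta(y)$, so that $c$
determines $\Ga$. A rate has \emph{finite range} if, for some $R$,
$\Ga_\eta(0,z)$ vanishes for $|z|>R$ and depends only on $\eta|_{[-R,R]}$. It is
\emph{positive} if $\Ga_\eta(x,y)>0$ for all $\eta$ and all $x\ne y$.

We call $\Ga$ \emph{well posed} if the closure of $\cL$, defined on cylinder
functions, generates a Feller semigroup $T(t)$. The process is \emph{monotone}
if $T(t)$ preserves increasing functions. Let $\cS$ be the set of translation
invariant probability measures, and $\mathcal I$ the set of probability measures
$\mu$ with $\int\cL f\,d\mu=0$ for all cylinder $f$. For a well posed rate,
$\mathcal I$ is the set of invariant measures \cite[Proposition I.2.13]{L}.
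Under any $\mu\in\cS$ the density
\[
\bar\eta=\lim_{n\to\infty}\frac1{2n+1}\sum_{|x|\le n}\eta(x)
\]
exists almost surely.

A rate is \emph{attractive} if for all $\xi\le\zeta$,
\begin{align}
\sum_x\xi(x)[\Ga_\xi(x,y)-\Ga_\zeta(x,y)]^+
&\le\sum_x\zeta(x)(1-\xi(x))\Ga_\zeta(x,y)&&\text{if }\zeta(y)=0,\label{att1}\\
\sum_y(1-\zeta(y))[\Ga_\zeta(x,y)-\Ga_\xi(x,y)]^+
&\le\sum_y\zeta(y)(1-\xi(y))\Ga_\xi(x,y)&&\text{if }\xi(x)=1.\label{att2}
\end{align}
These inequalities are preserved by sums and by limits in $\|\cdot\|$. So the
attractive rates form a convex cone $\cA$, which is a complete metric space for
$\|\cdot\|$. Our starting point is the following result.

\begin{theorem}[{\cite[Section 2]{GS}}]\label{thm:GS}
\textup{(a)} The exclusion process with rate $\Ga$ is monotone if and only if
\eqref{att1} and \eqref{att2} hold.

\textup{(b)} Assume in addition that the set of edges
$\{(x,y):\Ga_\eta(x,y)>0\}$ does not depend on $\eta$, and that any two sites
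are joined, in one direction or the other, by a path of such edges. Then
$(\IS)_e=\{\mu_\rho,\ \rho\in\cR\}$, where $\cR\subset[0,1]$ is closed and
contains $0$ and $1$, $\mu_\rho[\eta(0)]=\rho$, and $\mu_\rho$ increases
stochastically with $\rho$.
\end{theorem}

Positive rates satisfy the additional assumptions of (b). Our first result shows
that even for them the set $\cR$ is subject to no other restriction.

\begin{theorem}\label{thm:main}
Let $\cR\subset[0,1]$ be any closed set containing $0$ and $1$. For every
$\Ga^0\in\cA$ and $\eps>0$ there is a positive, well posed rate $\Ga\in\cA$ with
$\|\Ga-\Ga^0\|<\eps$, whose process is monotone and satisfies
\[
(\IS)_e=\{\mu_\rho,\ \rho\in\cR\}.
\]
Here $\bar\eta=\rho$ holds $\mu_\rho$-almost surely, and $\mu_\rho\le\mu_{\rho'}$
for $\rho\le\rho'$.
\end{theorem}

\begin{corollary}\label{cor:iff}
A subset of $[0,1]$ is the set of densities of $(\IS)_e$ for some process on
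$\Z$ as in Theorem \ref{thm:GS}\textup{(b)} if and only if it is closed and
contains $0$ and $1$.
\end{corollary}

Our second result identifies the typical case. Let $\delta_{\mathbf0}$ and
$\delta_{\mathbf1}$ be the point masses at the empty and full configurations.

\begin{theorem}\label{thm:generic}
There is a dense $G_\delta$ subset of $\cA$ on which every rate is positive and
well posed, generates a monotone process, and satisfies
\[
\IS=\{(1-\rho)\delta_{\mathbf0}+\rho\delta_{\mathbf1},\ 0\le\rho\le1\}.
\]
\end{theorem}

We use Theorem \ref{thm:GS}(a) only for finite range rates, and Theorem
\ref{thm:GS}(b) only for the necessity in Corollary \ref{cor:iff}. Our rates
satisfy \eqref{norm}, but we do not claim that they satisfy the Lipschitz
condition of Liggett's existence theorem \cite[Theorem I.3.9]{L}. We prove
directly that they are well posed.

\section{Proofs of main theorems and construction of the rates}\label{sec:main}

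\subsection{Preliminaries}
For $f\in C(\Omega)$, let $\osc_xf$ be the largest change of $f$ under a flip at
$x$. Let $\tn f=\sum_x\osc_xf$ and $\cF=\{f\in C(\Omega):\tn f<\infty\}$. For
any rate, or difference of rates,
\begin{equation}\label{Lbound}
\|\cL f\|_\infty\le2\|\Ga\|\,\tn f,\qquad f\in\cF .
\end{equation}
The cylinder functions $f_R(\eta)=f(\eta1_{[-R,R]})$ converge uniformly to
$f\in\cF$, and $\osc_xf_R\le\osc_xf$. By dominated convergence,
$\cL f_R\to\cL f$ uniformly. Hence $\int\cL f\,d\mu=0$ for all $f\in\cF$ and
$\mu\in\mathcal I$. For a finite range rate we put
\[
m(\Ga)=\sum_z|z|\sup_\eta\Ga_\eta(0,z),\qquad
\ell(\Ga)=\|\Ga\|+\sum_z\tn{\Ga_\cdot(0,z)} .
\]

\begin{proposition}\label{prop:approx}
\textup{(a)} Finite range rates are dense in $\cA$.

\textup{(b)} Let $\Ga\in\cA$. If for each $j\ge1$ there is a finite range
$\Ga_j\in\cA$ with $\|\Ga-\Ga_j\|\le j^{-1}e^{-4j\ell(\Ga_j)}$, then $\Ga$ is
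well posed and its process is monotone.
\end{proposition}

We identify a summable kernel $p$ with the simple exclusion rate
$\Ga_\eta(x,y)=p(y-x)$, which belongs to $\cA$.

\begin{proposition}\label{prop:order}
\textup{(a)} For any rate, $\bar\eta$ is almost surely constant under each
$\mu\in(\IS)_e$.

\textup{(b)} Let $\Ga=\Ga'+p$, where $p(z)=p(-z)>0$ for all $z\ne0$. Assume that
$\Ga$ and $\Ga'$ are well posed and that the process with rate $\Ga'$ is
monotone. If $\mu,\nu\in\IS$ for $\Ga$ have almost sure densities
$\rho\le\rho'$, then $\mu\le\nu$.
\end{proposition}

We measure the local density with an exponential kernel. For $n\ge2$ let
\[
\kappa=1-\frac1n,\qquad\lambda=\frac1{n(n-1)},\qquad
k_n(x)=\frac{\kappa^{|x|}}{2n-1},\qquad u_n=k_n*\eta .
\]
We drop the index $n$ when it is fixed. With
$\Delta f(x)=f(x+1)+f(x-1)-2f(x)$, the probability kernel $k$ satisfies
\begin{equation}\label{kernel}
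\Delta k=\lambda(k-\delta_0),\qquad\sum_x|x|k(x)\le n,\qquad
\tfrac12\|k(\cdot+1)-k\|_1=k(0)\le\frac1n .
\end{equation}
Its Fourier transform $\lambda/(\lambda+2-2\cos t)$ lies in $(0,1]$, and tends
to $0$ as $n\to\infty$ for $0<|t|\le\pi$. By the spectral theorem, for
$\mu\in\cS$,
\begin{equation}\label{ergodic}
u_n(x)\to\bar\eta\quad\text{in }L^2(\mu),\text{ uniformly in }x.
\end{equation}
We also use the probability kernel $p_M(z)=(M-|z|)^+/M^2$, whose Fourier
transform lies in $[0,1]$.

\subsection{Block rates}
Fix $0<a\le b<1$ and $N\ge3$. Let $\Lambda$ be an interval of $N$ sites. For a
function $f$ on $\Z$, let $\av f$ be its average over $\Lambda$ and $f^\circ$
the $N$-periodic extension of $f|_\Lambda$. Given $\eta$, put
\[
\sigma=\eta^\circ,\qquad\alpha=a\wedge\av\sigma,\qquad
\beta=(1-b)\wedge\av{1-\sigma}.
\]
Let $w$ and $w'$ be the least nonnegative $N$-periodic functions such that
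\begin{equation}\label{obstacle}
\varphi:=\alpha+\Delta w\le\sigma,\qquad\psi:=\beta+\Delta w'\le1-\sigma .
\end{equation}
In sandpile terms, $\varphi$ is the result of spreading a mass $\alpha$ per site
over the particles, each of capacity one, and $w$ is the odometer. The function
$\psi$ plays the same role for holes. Set
\[
c^\Lambda_\eta(x,y)=\frac1N\varphi(x)\psi(y)1_{\{x,y\in\Lambda\}} .
\]
The \emph{block rate} $B_{a,b,N}$ is the rate for which
$c=N^{-1}\sum_\Lambda c^\Lambda$, the sum running over all intervals of $N$
sites.

\begin{proposition}\label{prop:block}
The least functions in \eqref{obstacle} exist, and
\[
\alpha\sigma\le\varphi\le\sigma,\qquad\beta(1-\sigma)\le\psi\le1-\sigma,\qquad
w(\sigma-\varphi)=w'(1-\sigma-\psi)=0 .
\]
The rate $B_{a,b,N}$ is attractive, has finite range, and is bounded by $p_N$.
In particular $\|B_{a,b,N}\|\le1$ and $m(B_{a,b,N})\le N$.
\end{proposition}

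The \emph{drift} of a rate is $D(x)=\sum_y[c_\eta(y,x)-c_\eta(x,y)]$. Since
$\av\varphi=\alpha$ and $\av\psi=\beta$, the drift produced on $\Lambda$ by
$c^\Lambda$ is the periodic function
\[
D^\Lambda=\alpha\psi-\beta\varphi=\alpha\Delta w'-\beta\Delta w,\qquad
|D^\Lambda|\le1 .
\]
Put $U=k_n*\sigma$, and define the \emph{dissipation} at scale $n$ by
$\cE_n=-\av{UD^\Lambda}$. By \eqref{kernel}, for bounded $f$,
\begin{equation}\label{periodic}
\av{|k_n*f-k_n*f^\circ|}\le(\sup f-\inf f)\frac nN,\qquad
\text{and so}\quad\av{|u_n-U|}\le\frac nN .
\end{equation}
The next proposition says that the dissipation controls the drift at densities
inside $(a,b)$, and controls the spreading of the density outside $(a,b)$.

\begin{proposition}\label{prop:diss}
For every configuration, $\cE_n\ge0$, and for $0<\delta<1$,
\begin{equation}\label{bulk}
\av{|k_n*D^\Lambda|\,1_{\{a+2\delta\le U\le b-2\delta\}}}\le5\delta^{-3}\cE_n .
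\end{equation}
Moreover, with $g=a\wedge(1-b)$,
\begin{equation}\label{walls}
\begin{aligned}
\av{(\rho-U)^+}&\le(\rho-\av\sigma)^++(\cE_n/g)^{1/3}&&\text{if }\rho\le a,\\
\av{(U-\rho)^+}&\le(\av\sigma-\rho)^++(\cE_n/g)^{1/3}&&\text{if }\rho\ge b.
\end{aligned}
\end{equation}
\end{proposition}

Let $E$ be the expectation under some $\mu\in\cS$. For a rate $\Ga$ with drift
$D$, put $J_n(\Ga)=-E[u_n(0)D(0)]$. This quantity is linear in $\Ga$.

\begin{proposition}\label{prop:energy}
For any $\mu\in\cS$:
\begin{enumerate}
\item[(a)] $J_n(\Ga)\le\|\Ga\|/n-\frac12E\,\cL(\eta(0)u_n(0))$;
\item[(b)] $|J_n(\Ga)|\le m(\Ga)/n$ if $\Ga$ has finite range;
\item[(c)] $J_n(p_M)\ge E\,(u_n(0)-p_M*u_n(0))^2$;
\item[(d)] $J_n(B_{a,b,N})\ge E\,\cE_n-n/N$.
\end{enumerate}
\end{proposition}

We now state the key step. A block rate of any strength empties the interval
$(a,b)$, provided the blocks are long enough.

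\begin{proposition}\label{prop:gap}
Let $\Ga^-$ be a finite range rate, and let $r,\eps>0$ and $n_0\ge2$. Let
$\chi:\R\to[0,1]$ be smooth with compact support in $(a,b)$. There exist
$\tau>0$ and $N_*$ with the following property. If $N\ge N_*$ and $\Ga$ is a
rate with
\[
\|\Ga-\Ga^--rB_{a,b,N}\|\le\tau,
\]
then every $\mu\in\IS$ for $\Ga$ satisfies $E\chi(u_n(0))<\eps$ for some
$n\ge n_0$.
\end{proposition}

It matters below that $\tau$ does not depend on $N$.

\subsection{Proof of Theorem \ref{thm:generic}}
For $j\ge2$, take $\chi_j$ as in Proposition \ref{prop:gap}, with
$a=1-b=1/(2j)$ and $\chi_j=1$ on $[1/j,1-1/j]$. Consider the rates in $\cA$ for
which every $\mu\in\IS$ satisfies $E\chi_j(u_n(0))<1/j$ for some $n\ge j$, and
let $\mathcal O_j$ be the interior of this set. For each finite range
$\Ga^-\in\cA$ and $r>0$, Proposition \ref{prop:gap} gives
$\Ga^-+rB_{a,b,N}\in\mathcal O_j$ for large $N$. So $\mathcal O_j$ is dense, by
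Proposition \ref{prop:approx}(a).

For $j\ge1$, let $\mathcal W_j$ be the union, over finite range $\Ga'\in\cA$, of
the open balls with center $\Ga'$ and radius $j^{-1}e^{-4j\ell(\Ga')}$. For
$z\ne0$, let $\mathcal P_z=\{\Ga\in\cA:\inf_\eta\Ga_\eta(0,z)>0\}$. These sets
are open and dense, the latter because we may add a small simple exclusion rate.
By Baire's theorem, the intersection of all the $\mathcal O_j$, $\mathcal W_j$
and $\mathcal P_z$ is a dense $G_\delta$.

A rate in this intersection is positive. It is well posed and monotone by
Proposition \ref{prop:approx}(b). If $\mu\in\IS$, then
$E\chi_j(u_{n_j}(0))\to0$ along a sequence $n_j\to\infty$, so
$\bar\eta\in\{0,1\}$ almost surely by \eqref{ergodic}. Since
$E[\eta(x)\,|\,\bar\eta]=\bar\eta$, the measure $\mu$ is a mixture of
$\delta_{\mathbf0}$ and $\delta_{\mathbf1}$. Conversely, all such mixtures are
invariant. \qed

\subsection{Proof of Theorem \ref{thm:main}}
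We use block rates to remove the densities outside $\cR$, and long simple
exclusion jumps to protect those in $\cR$. By Proposition \ref{prop:approx}(a)
we may assume that $\Ga^0$ has finite range.

\medskip\noindent\emph{Step 1: the rates.}
Choose $0<a_i\le b_i<1$ with $(a_i,b_i)\cap\cR=\emptyset$, and smooth functions
$\chi_i:\R\to[0,1]$ with compact support in $(a_i,b_i)$. We require that each
point of $[0,1]\setminus\cR$ have a neighborhood on which $\chi_i=1$ for
infinitely many $i$. This is achieved by repeating each member of a countable
family infinitely often. If $\cR=[0,1]$, take $a_i=b_i=1/2$ and $\chi_i=0$. With
$B_i=B_{a_i,b_i,N_i}$, we set
\[
\Ga^{(i)}=\Ga^0+\sum_{j\le i}(r_jB_j+s_jp_{M_j}),\qquad
\Ga=\lim_{i\to\infty}\Ga^{(i)} .
\]
To choose the parameters, let $\eps_i=2^{-i}$, $g_i=a_i\wedge(1-b_i)$,
$s_0=\eps/2$, $N_0=3$, and
\[
A_i=1+\|\Ga^0\|+m(\Ga^0)+\sum_{j<i}r_jN_j,\qquad
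\ell_i=1+\ell(\Ga^0)+\sum_{j<i}r_j\ell(B_j).
\]
Neither $A_i$ nor $\ell_i$ involves the $M_j$. At stage $i\ge1$ we choose, in
this order:
\begin{enumerate}
\item $r_i>0$ with $r_i\le s_{i-1}/2$ and $r_i\le(2i)^{-1}e^{-4i\ell_i}$;
\item $n_i\ge i+1$ with $A_i/n_i\le r_ig_i\eps_i^3$;
\item if $i\ge2$, $M_{i-1}\ge n_i/\eps_i$, which completes the definition of
$\Ga^{(i-1)}$;
\item $\tau_i$ and $N_{*,i}$ given by Proposition \ref{prop:gap} for
$\Ga^-=\Ga^{(i-1)}$, $r=r_i$, $\chi=\chi_i$, $\eps=\eps_i$ and $n_0=i+1$;
\item $s_i>0$ with $s_i\le(r_i\wedge\tau_i)/2$;
\item $n_i'\ge n_i$ with $A_i/n_i'\le s_i\eps_i^2$;
\item $N_i\ge N_{*,i}\vee N_{i-1}$ with $n_i'/N_i\le s_ig_i\eps_i^3$.
\end{enumerate}
Each term of the sequence $r_1,s_1,r_2,s_2,\dots$ is at most half the previous
one. Thus its sum is at most $1$, the limit $\Ga$ belongs to $\cA$, and
\begin{equation}\label{tails}
\|\Ga-\Ga^{(i-1)}\|\le2r_i,\qquad\|\Ga-\Ga^{(i-1)}-r_iB_i\|\le2s_i\le\tau_i .
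\end{equation}
In particular $\|\Ga-\Ga^0\|\le\eps/2$. Write $\Ga=\Ga'+p$ with
$p=\sum_is_ip_{M_i}$. Since $M_i\to\infty$, the kernel $p$ is positive, and
hence so is $\Ga$. The values of $\ell$ at $\Ga^{(i-1)}$ and at
$\Ga^0+\sum_{j<i}r_jB_j$ are at most $\ell_i$. By (1) and Proposition
\ref{prop:approx}(b), both $\Ga$ and $\Ga'$ are well posed and monotone.

\medskip\noindent\emph{Step 2: no density outside $\cR$ occurs.}
Let $\mu\in(\IS)_e$, with almost sure density $\rho$ (Proposition
\ref{prop:order}(a)). By (4), (7) and \eqref{tails}, for each $i$ there is $n>i$
with $E\chi_i(u_n(0))<\eps_i$. If $\rho\notin\cR$, this contradicts
\eqref{ergodic} and the choice of the $\chi_i$.

\medskip\noindent\emph{Step 3: every density in $\cR$ occurs.}
Fix $\rho\in\cR$ and $I\ge1$. Consider the process with jump rate
$\Ga^{(I-1)}+r_IB_I$ in which, in addition, each site is resampled at rate $s_I$
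from the Bernoulli law of mean $\rho$. This finite range system has an invariant
measure $\nu_I\in\cS$. In this step $E$ refers to $\nu_I$. Jumps conserve the
mean, so $E\eta(0)=\rho$. Put
\[
H(n)=E(\rho-u_n(0))^+=E(u_n(0)-\rho)^+=\tfrac12E|u_n(0)-\rho| .
\]
We claim that $H(n_i)\le14\,\eps_i$ for all $i\le I$.

Let $\mathcal G$ be the generator of resampling at rate one. A direct
computation gives
\[
\tfrac12E\,\mathcal G(\eta(0)u_n(0))
=\rho^2-E[\eta(0)u_n(0)]+k_n(0)\rho(1-\rho)\le-E(u_n(0)-\rho)^2+\frac1n ,
\]
where the inequality holds because the Fourier transform of $k_n$ lies in
$[0,1]$. By invariance and Proposition \ref{prop:energy}(a),
\[
J_n(\Ga^{(I-1)}+r_IB_I)+s_IE(u_n(0)-\rho)^2\le\frac{\|\Ga^0\|+1}n .
\]
Fix $i\le I$. Apply Proposition \ref{prop:energy}(b) to $\Ga^0$ and to the $B_j$
with $j<i$, part (d) to the $B_j$ with $j\ge i$, and part (c) to the $p_{M_j}$.
Let $\cE_{i,n}$ be the dissipation of $B_i$. Write $\Pi_iu=p_{M_i}*u$ for $i<I$,
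and $\Pi_Iu=\rho$. Dropping nonnegative terms, we get for all $n\ge2$
\begin{equation}\label{master}
r_iE\,\cE_{i,n}+s_iE\,(u_n(0)-\Pi_iu_n(0))^2\le\frac{A_i}n+\frac n{N_i}.
\end{equation}

First take $n=n_i$. By (2) and (7), $E\,\cE_{i,n_i}\le2g_i\eps_i^3$. Since
$\rho\in\cR$, either $\rho\le a_i$ or $\rho\ge b_i$. In the first case,
\eqref{periodic}, \eqref{walls} and Jensen's inequality give, on a block of
length $N_i$,
\[
H(n_i)\le E(\rho-\av\sigma)^++2\eps_i+\frac{n_i}{N_i},\qquad
E(\rho-\av\sigma)^+\le E(\rho-\av{u_{n_i'}})^++\frac{n_i'}{N_i}
\le H(n_i')+\frac{n_i'}{N_i}.
\]
The second case is symmetric. In both,
\begin{equation}\label{linkA}
H(n_i)\le H(n_i')+4\eps_i .
\end{equation}

Next take $n=n_i'$ in \eqref{master}. By (6) and (7),
\[
H(n_i')\le E(\rho-\Pi_iu_{n_i'}(0))^++2\eps_i .
\]
The expectation on the right vanishes if $i=I$. If $i<I$, it is at most
$E(\rho-p_{M_i}*\eta(0))^+$ by Jensen's inequality. Now
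$\|p_M(\cdot+1)-p_M\|_1=2/M$, so $\|p_M-p_M*k_n\|_1\le2n/M$ by \eqref{kernel}.
Using this with $n=n_{i+1}$, then Jensen's inequality and (3), we find
\[
E(\rho-p_{M_i}*\eta(0))^+\le E(\rho-p_{M_i}*u_{n_{i+1}}(0))^++\eps_i
\le H(n_{i+1})+\eps_i .
\]
With \eqref{linkA}, this gives $H(n_i)\le H(n_{i+1})+7\eps_i$ for $i<I$, and
$H(n_I)\le6\eps_I$. The claim follows.

Let $\mu_\rho$ be a weak limit point of $\nu_I$ as $I\to\infty$. The generators
applied to any cylinder function converge uniformly, so $\mu_\rho\in\IS$ for
$\Ga$. The claim passes to the limit, and \eqref{ergodic} then gives
$\bar\eta=\rho$ almost surely under $\mu_\rho$.

\medskip\noindent\emph{Step 4: conclusion.}
By Proposition \ref{prop:order}(b), the $\mu_\rho$ are ordered, and $\mu_\rho$
is the only element of $\IS$ with almost sure density $\rho$. It is therefore
extremal. By Step 2 there are no other extremal measures. \qed

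\section{Applications}\label{sec:appl}

\subsection{Simple exclusion and traffic models}
Take for $\Ga^0$ a nearest neighbor simple exclusion rate, or an attractive
instance of the range $2$ traffic model of \cite[Section 4]{GS}. All Bernoulli
measures are invariant for these processes. By Theorem \ref{thm:main}, an
arbitrarily small attractive perturbation of either one can have
$\cR=\{0,\frac12,1\}$, or $\cR=[0,\frac13]\cup[\frac23,1]$, or $\cR$ equal to
the Cantor set. In the other direction, every attractive rate is a limit of
rates with $\cR=[0,1]$.

\subsection{Phase separation}
\begin{corollary}
Let $\Ga$ be as in Theorem \ref{thm:generic}, and let $\mu\in\cS$ have mean
$\rho$. Then
\[
\frac1t\int_0^t\mu T(s)\,ds\longrightarrow
(1-\rho)\delta_{\mathbf0}+\rho\delta_{\mathbf1}\qquad\text{as }t\to\infty .
\]
\end{corollary}
\begin{proof}
Every limit point belongs to $\IS$ and has mean $\rho$.
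\end{proof}

\subsection{Finite range rates}
Our results do not produce a gap for a finite range rate. They do show that such
a rate can come arbitrarily close to complete separation.

\begin{corollary}
For every $\eps>0$, the finite range rates such that
$\mu(\eta(0)\ne\eta(1))<\eps$ for all $\mu\in\IS$ are dense in $\cA$.
\end{corollary}
\begin{proof}
Let $\Ga$ be as in Theorem \ref{thm:generic}, and let $\Ga_j\to\Ga$ be finite
range rates in $\cA$. If $\mu_j\in\IS$ for $\Ga_j$, every limit point of $\mu_j$
belongs to $\IS$ for $\Ga$, by \eqref{Lbound}. Hence
$\mu_j(\eta(0)\ne\eta(1))\to0$, for any choice of the $\mu_j$.
\end{proof}

\section{Technical proofs}\label{sec:tech}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
(a) For an interval $\Lambda$, let
$\Ga^\Lambda_\eta(x,y)=1_{\{x,y\in\Lambda\}}\Ga_{\eta1_\Lambda}(x,y)$.
Inequality \eqref{att1} for $\Ga^\Lambda$ is \eqref{att1} for $\Ga$ and the pair
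$\xi1_\Lambda\le\zeta1_\Lambda$. The same holds for \eqref{att2}, after dropping
the terms $y\notin\Lambda$ on its left side. So
$N^{-1}\sum_{|\Lambda|=N}\Ga^\Lambda$ is a finite range element of $\cA$. For
each $z$, its value at $(0,z)$ is at most $\sup_\eta\Ga_\eta(0,z)$, and
converges uniformly to $\Ga_\cdot(0,z)$ by uniform continuity. It therefore
converges to $\Ga$ in norm.

(b) We follow the method of \cite[Theorem I.3.9]{L}. That theorem gives a
semigroup $T_j$ for $\Ga_j$, whose generator equals $\cL_j$ on $\cF$. Its
constant $M$ is at most $4\ell(\Ga_j)$, so
$\tn{T_j(t)f}\le e^{4t\ell(\Ga_j)}\tn f$. For $f\in\cF$ let
$f_j=\int_0^je^{-t}T_j(t)f\,dt$. Then
\[
\tn{f_j}\le e^{4j\ell(\Ga_j)}\tn f,\qquad(1-\cL_j)f_j=f-e^{-j}T_j(j)f .
\]
By \eqref{Lbound},
$\|(1-\cL)f_j-f\|_\infty\le e^{-j}\|f\|_\infty+2\tn f/j$. Thus $(1-\cL)\cF$ is
dense in $C(\Omega)$. Since $\cL$ satisfies the positive maximum principle, its
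closure generates a Feller semigroup $T$ by the Hille--Yosida theorem. We saw
after \eqref{Lbound} that cylinder functions are dense in $\cF$ for the graph
norm, so $\Ga$ is well posed. Finally $T_j(t)f\to T(t)f$ by the Trotter--Kurtz
theorem \cite[Theorem I.2.12]{L}. Each $T_j$ is monotone by Theorem
\ref{thm:GS}(a), hence so is $T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:order}]
(a) For a cylinder function $f$,
\[
\|\cL(fu_n(0))-u_n(0)\cL f\|_\infty
\le\|f\|_\infty\sum_z\|k_n(\cdot+z)-k_n\|_1\sup_\eta\Ga_\eta(0,z),
\]
which tends to $0$ by \eqref{kernel} and dominated convergence. With
\eqref{ergodic}, this gives $E[\bar\eta\,\cL f]=0$. So $\bar\eta\mu$ and
$(1-\bar\eta)\mu$ are multiples of elements of $\IS$, and extremality forces
$\bar\eta$ to be constant.

(b) This is a variant of Liggett's argument \cite{L1}. On $\cS$, let $\bar d$ be
Ornstein's distance, the minimum of $\pi(\xi(0)\ne\zeta(0))$ over translation
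invariant couplings $\pi$. It is lower semicontinuous for the weak topology. Two
ordered measures in $\cS$ have an ordered translation invariant coupling, by
Strassen's theorem and averaging. Their distance is therefore the difference of
their means.

The semigroup $T'$ of $\Ga'$ does not increase $\bar d$, by the argument of
Crandall and Tartar \cite{CT}. Indeed, let $\pi$ be an optimal coupling of
$\mu_1,\mu_2\in\cS$, and let $\mu_3$ be the law of $\xi\vee\zeta$. Then
$\mu_3T'(t)$ dominates $\mu_1T'(t)$ and $\mu_2T'(t)$, and means are conserved.
The triangle inequality gives
\[
\bar d(\mu_1T'(t),\mu_2T'(t))\le(2\mu_3-\mu_1-\mu_2)[\eta(0)]
=\bar d(\mu_1,\mu_2).
\]

Let $W(\pi)=\sum_zp(z)\,\pi(\xi(0)>\zeta(0),\,\xi(z)<\zeta(z))$, a continuous
function of $\pi$. Suppose that $W(\pi)=0$ for some translation invariant
coupling of $\mu$ and $\nu$. Then almost surely $\xi\le\zeta$ or $\zeta\le\xi$.
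On the invariant event $\{\zeta\le\xi\}$, the inequality $\rho\le\rho'$ forces
$\xi=\zeta$. So $\mu\le\nu$.

Otherwise, by compactness, there are $W_0>0$ and weak neighborhoods
$\mathcal N\ni\mu$ and $\mathcal N'\ni\nu$ such that $W\ge W_0$ for every
translation invariant coupling of a measure in $\mathcal N$ with one in
$\mathcal N'$. Let $T^p$ be the simple exclusion semigroup. Under its basic
coupling, started from a translation invariant law, the density of discrepancies
has derivative $-4W$. Run $T'$ and $T^p$ alternately for times $1/j$, $j$ times
each, starting from $\mu$ and from $\nu$. We use Trotter's product formula
\cite[Chapter 1, Theorem 6.5 and Corollary 6.7]{EK} and the invariance of $\mu$
and $\nu$. They show that for large $j$ the two evolutions remain in
$\mathcal N$ and $\mathcal N'$, and that their endpoints converge to $\mu$ and
$\nu$. Each use of $T^p$ lowers $\bar d$ by at least $4W_0/j$. Lower
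semicontinuity gives $\bar d(\mu,\nu)\le\bar d(\mu,\nu)-4W_0$, which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:block}]
We treat $w$, the case of $w'$ being the same. Call a periodic function $f\ge0$
admissible if $\alpha+\Delta f\le\sigma$. One such function is a periodic
solution of $\Delta f=\sigma-\av\sigma$, shifted by a large constant. Let $w$ be
the pointwise infimum of the admissible functions. For admissible $f$,
\[
w(x-1)+w(x+1)\le2f(x)+\sigma(x)-\alpha ,
\]
so $w$ is admissible. If $w(x)>0$ and $\varphi(x)<\sigma(x)$, we could lower $w$
slightly on $x+N\Z$ and keep it admissible. Hence $w(\sigma-\varphi)=0$. At each
site, either $\varphi=\sigma$, or $w=0$ and then $\varphi\ge\alpha$. In both
cases $\varphi\ge\alpha\sigma$.

The bounds $\varphi\le\sigma$ and $\psi\le1-\sigma$ show that $c^\Lambda$ is
carried by jumps from occupied to empty sites. They also give
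$B_{a,b,N}\le p_N$, because two sites at distance $|z|$ lie in $(N-|z|)^+$
common blocks.

Let $\xi\le\zeta$. Clearly $\alpha_\xi\le\alpha_\zeta$. We claim that
$\varphi_\zeta(x)\le\varphi_\xi(x)$ for $x\in\Lambda$ with $\xi(x)=1$. If
$\av\xi\le a$, then $\av{\varphi_\xi}=\av\xi$, so $\varphi_\xi=\xi$ on $\Lambda$
and the claim is clear. Otherwise $\alpha_\xi=\alpha_\zeta=a$, and
$w_\zeta\le w_\xi$ by minimality. If $w_\xi(x)>0$, then $\varphi_\xi(x)=1$. If
$w_\xi(x)=0$, then $w_\zeta(x)=0$ and $\Delta w_\zeta(x)\le\Delta w_\xi(x)$.
This proves the claim. In the same way, $\beta_\zeta\le\beta_\xi$, and
$\psi_\xi(y)\le\psi_\zeta(y)$ for $y\in\Lambda$ with $\zeta(y)=0$.

For such a site $y$, with sums over $x\in\Lambda$,
\begin{align*}
\sum_{\xi(x)=1}[\varphi_\xi(x)\psi_\xi(y)-\varphi_\zeta(x)\psi_\zeta(y)]^+
&\le\psi_\zeta(y)\sum_{\xi(x)=1}(\varphi_\xi(x)-\varphi_\zeta(x))\\
&=\psi_\zeta(y)\Big(N\alpha_\xi-N\alpha_\zeta
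+\sum_{\zeta(x)>\xi(x)}\varphi_\zeta(x)\Big).
\end{align*}
As $\alpha_\xi\le\alpha_\zeta$, this gives \eqref{att1} for $c^\Lambda$.
Similarly, for $\xi(x)=1$,
\[
\sum_{\zeta(y)=0}[\varphi_\zeta(x)\psi_\zeta(y)-\varphi_\xi(x)\psi_\xi(y)]^+
\le\varphi_\xi(x)\Big(N\beta_\zeta-N\beta_\xi
+\sum_{\zeta(y)>\xi(y)}\psi_\xi(y)\Big),
\]
which gives \eqref{att2}. It remains to sum over $\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:diss}]
Let $v=\sigma-\varphi\in[0,1]$, $q=k*\Delta w$ and $q'=k*\Delta w'$. Then
$\av q=\av{q'}=0$ and $k*D^\Lambda=\alpha q'-\beta q$, so
\begin{equation}\label{split}
\cE_n=\beta\av{\sigma q}+\alpha\av{(1-\sigma)q'} .
\end{equation}
By \eqref{kernel}, $q=\lambda(k*w-w)$. Since $\sigma=\alpha+\Delta w+v$ and
$vw=0$,
\begin{equation}\label{coercive}
\av{\sigma q}=\av{\Delta w\,(k*\Delta w)}+\lambda\av{v\,(k*w)}
\ge\av{q^2}+\lambda\av{v\,(k*w)} .
\end{equation}
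The inequality holds because the Fourier transform of $k$ lies in $[0,1]$. The
same argument applies to holes, so both terms in \eqref{split} are nonnegative.

Put $V=k*v\ge0$, so that $U=\alpha+q+V$. By H\"older's inequality,
\[
V(x)^3\le\Big(\sum_zk(z)\kappa^{|z|}v(x+z)\Big)
\Big(\sum_zk(z)\kappa^{-|z|/2}\Big)^2\le4\sum_zk(z)\kappa^{|z|}v(x+z),
\]
since $\sum_zk(z)\kappa^{-|z|/2}=(1+\sqrt\kappa)^2/(1+\kappa)\le2$. Also
$\kappa^{|z|}(k*w)(x)\le(k*w)(x+z)$, because $w\ge0$. Therefore
\[
\av{V^3(k*w)}\le4\av{v\,(k*w)},\qquad\text{while}\quad\av{Vw}=\av{v\,(k*w)} .
\]
At a site where $U\ge a+2\delta$, either $|q|\ge\delta$ or $V\ge\delta$. As
$|q|\le\lambda(w+k*w)$, in both cases
\[
|q|\le\delta^{-1}q^2+\lambda\delta^{-1}Vw+\lambda\delta^{-3}V^3(k*w).
\]
Averaging and using \eqref{coercive}, we get
$\av{|q|1_{\{U\ge a+2\delta\}}}\le5\delta^{-3}\av{\sigma q}$. Likewise
$\av{|q'|1_{\{U\le b-2\delta\}}}\le5\delta^{-3}\av{(1-\sigma)q'}$. With
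\eqref{split}, this proves \eqref{bulk}.

Let $Y=\av{(\alpha-U)^+}$. Since $U\ge\alpha+q$, we have $Y^2\le\av{q^2}$. Also
$Y\le\av{1-U}=\av{1-\sigma}\le\beta/(1-b)$. Hence
$gY^3\le\beta\av{q^2}\le\cE_n$. For $\rho\le a$ we have
$(\rho-\alpha)^+=(\rho-\av\sigma)^+$, and the first line of \eqref{walls}
follows. The second is obtained by exchanging particles and holes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
For $x\ne0$,
\[
\cL(\eta(0)\eta(x))=\eta(x)D(0)+\eta(0)D(x)-c(0,x)-c(x,0),
\]
while $\cL(\eta(0)^2)=2\eta(0)D(0)+\sum_y[c(0,y)+c(y,0)]$. Summing against
$k(x)$ and using translation invariance,
\[
\tfrac12E\,\cL(\eta(0)u(0))=-J_n(\Ga)+\sum_y(k(0)-k(y))\,Ec(0,y).
\]
This gives (a). Next, $J_n(\Ga)=\sum_zE[c(0,z)(u(0)-u(z))]$ and
$|u(0)-u(z)|\le|z|/n$, which gives (b).

The drift of $p_M$ is $p_M*\eta-\eta$. If $S$ is the spectral measure of the
stationary sequence $\eta$, and hats denote Fourier transforms, then
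\[
J_n(p_M)=\int\hat k(1-\hat p_M)\,dS\ge\int\hat k^2(1-\hat p_M)^2\,dS .
\]
This is (c). Finally, the drift of the block rate is
$D(0)=N^{-1}\sum_{\Lambda\ni0}D^\Lambda(0)$. So for any bounded translation
covariant field $G(x)$ and any fixed block $\Lambda$,
\begin{equation}\label{average}
E[G(0)D(0)]=E\av{GD^\Lambda}.
\end{equation}
Taking $G=u$ and using \eqref{periodic} gives (d).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
We may assume $\chi\not\equiv0$. If the statement fails, there are
$N_j\to\infty$ and $\mu_j\in\cS$, with expectations $E_j$, such that
$E_j\chi(u_n(0))\ge\eps$ for all $n\ge n_0$ and, by \eqref{Lbound},
\begin{equation}\label{almost}
\lim_{j\to\infty}E_j\cL_jf=0\qquad\text{for all }f\in\cF .
\end{equation}
Here $\cL_j$ is the operator of $\Ga^-+rB_{a,b,N_j}$. Passing to a subsequence,
$\mu_j$ converges weakly to some $\mu\in\cS$, with expectation $E$. By
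\eqref{ergodic}, $E\chi(\bar\eta)\ge\eps$. We will show that
$E\chi(\bar\eta)^2=0$. The method is that of occupation time estimates: a
quantity whose drift is at most of the order of its quadratic variation cannot
concentrate at a point.

Fix $n\ge2$ and $\theta\in(0,1]$, and write $N=N_j$. Constants $C$ depend only
on $\Ga^-,r,a,b$ and $\chi$. Proposition \ref{prop:energy}(a), (b), (d) and
\eqref{almost} give
\begin{equation}\label{apriori}
\limsup_jE_j\cE_n\le C/n .
\end{equation}

\medskip\noindent\emph{The test function.}
Let $f=\Phi(u(0),u(n))\in\cF$, where
\[
\Phi(s,t)=\theta^2\Big(1-\cos\frac{s-t}\theta\Big)\chi(s)\chi(t).
\]
The gradient of $\Phi$ is bounded by $C\theta$, and vanishes unless both $s$ and
$t$ lie in the support of $\chi$. Its third derivatives are bounded by
$C/\theta$. Its Hessian, evaluated on a vector $d=(d_1,d_2)$, is
\[
\cos\Big(\frac{s-t}\theta\Big)\chi(s)\chi(t)(d_1-d_2)^2+O(\theta|d|^2).
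\]
A jump from $x$ to $y$ changes $(u(0),u(n))$ by
$d=(k(y)-k(x),\,k(y-n)-k(x-n))$. Let $c$ and $D$ be the jump rates and drift of
$\cL_j$. Then $|d|\le C/n$ and $\sum_{x,y}c(x,y)|d|^2\le C\|k\|_2^2\le C/n$. Put
$h=k-k(\cdot-n)$ and
\[
X(x)=\chi(u(x))\chi(u(x+n)),\quad Z=\frac{(u(0)-u(n))^2}{\theta^2},\quad
Q=\sum_{x,y}c(x,y)(h(y)-h(x))^2 .
\]
Taylor's formula and the bound $\cos t\ge1-t^2/2$ yield
\begin{equation}\label{taylor}
\cL_jf\ge\partial_1\Phi\cdot(k*D)(0)+\partial_2\Phi\cdot(k*D)(n)
+\tfrac12X(0)Q-\frac Cn\Big(Z+\theta+\frac1{\theta n}\Big),
\end{equation}
where the derivatives are taken at $(u(0),u(n))$.

\medskip\noindent\emph{The drift terms.}
By \eqref{kernel}, the part of $k*D$ due to $\Ga^-$ is bounded by
$2m(\Ga^-)/n$. It contributes at most $C\theta/n$ in absolute value. Now let
$D_B$ be the drift of the block rate, and put
$G(x)=\partial_1\Phi(u(x),u(x+n))$. By translation invariance, \eqref{average}
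and \eqref{periodic},
\[
E_j[G(0)(k*D_B)(0)]=E_j\av{(k*G)D^\Lambda}
=E_j\av{G\,(k*D^\Lambda)}+O(\theta n/N).
\]
Choose $\delta>0$ such that the support of $\chi$ lies in
$[a+3\delta,b-3\delta]$. Where $G\ne0$, either $a+2\delta\le U\le b-2\delta$ or
$|u-U|>\delta$. By \eqref{periodic}, the latter happens on a fraction at most
$n/(\delta N)$ of $\Lambda$. Hence \eqref{bulk} gives
\[
|E_j[G(0)(k*D_B)(0)]|\le C\theta\,(E_j\cE_n+n/N).
\]
The term with $\partial_2\Phi$ is treated in the same way, with
$G(x)=\partial_2\Phi(u(x-n),u(x))$. By \eqref{apriori}, the expectations of the
first two terms on the right of \eqref{taylor} are at most $C\theta/n$ in
absolute value, in the limit $j\to\infty$.

\medskip\noindent\emph{The noise term.}
Under $c^\Lambda$, a site $x\in\Lambda$ flips at rate
$\alpha\psi(x)+\beta\varphi(x)$, which is at least $\alpha\beta$ by Proposition
\ref{prop:block}. Keep only the block rate in $Q$ and expand the square. Since
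$B_{a,b,N}\le1/N$ and $\|h\|_1\le2$,
\[
Q\ge r\sum_xh(x)^2\,\frac1N\sum_{\Lambda\ni x}\alpha^\Lambda\beta^\Lambda
-\frac{8r}N .
\]
For fixed $x$, translation invariance gives
\[
E_j\Big[X(0)\frac1N\sum_{\Lambda\ni x}\alpha^\Lambda\beta^\Lambda\Big]
=E_j\big[\alpha\beta\av{X(\cdot-x)}\big]
\ge E_j[\alpha\beta\av X]-\frac{|x|}N .
\]
We have $X\le1$, $aX\le u$ and $(1-b)X\le1-u$. By \eqref{periodic}, it follows
that $\alpha\ge a\av X-n/N$ and $\beta\ge(1-b)\av X-n/N$. Thus, by Jensen's
inequality,
\[
E_j[\alpha\beta\av X]\ge a(1-b)(E_jX(0))^3-2n/N .
\]
For $x\le0$ we have $h(x)=(1-\kappa^n)k(x)$, so
\[
\sum_xh(x)^2\ge(1-e^{-1})^2\frac{n^2}{(2n-1)^3}\ge\frac1{25n}.
\]
By Fatou's lemma,
\[
\liminf_jE_j[X(0)Q]\ge\frac{ra(1-b)}{25n}\,(EX(0))^3 .
\]

\medskip\noindent\emph{Conclusion.}
Take expectations in \eqref{taylor}, let $j\to\infty$ using \eqref{almost}, and
multiply by $n$. We obtain
\[
(EX(0))^3\le C\Big(EZ+\theta+\frac1{\theta n}\Big).
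\]
Now let $n\to\infty$. By \eqref{ergodic}, $EZ\to0$ and
$EX(0)\to E\chi(\bar\eta)^2$. So $(E\chi(\bar\eta)^2)^3\le C\theta$ for every
$\theta\in(0,1]$. This gives $E\chi(\bar\eta)^2=0$, which contradicts
$E\chi(\bar\eta)\ge\eps$.
\end{proof}

\end{document}
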